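# Universal Spectrum of the Warm Inverse Cascade in a Two-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spectrum of a steady inverse particle cascade in a 2D Bose gas from the full four-wave collision integral. The power law $k^{-4/3}$, with which a recent experiment was compared, carries particles in the wrong direction. We prove that every isotropic steady cascade that stays within constant factors of a thermal spectrum obeys one law, with controlled errors. The flux lowers each thermal occupation by an amount inversely proportional to the square of the density of slower atoms, with an explicit coefficient. We also prove that such cascades exist over arbitrarily long inertial ranges, and that their flux is carried by nonlocal collisions.

---

Weak-wave turbulence is the rare case of turbulence in which cascade spectra can be calculated [1,2]. For a 3D Bose gas, the theory gives an inverse particle cascade with a power-law spectrum, which has been confirmed numerically [3] and studied rigorously [4]. In 2D, Karailiev *et al.* [5] observed a steady inverse cascade with $n_k\propto k^{-1.55(15)}$ and compared it with the Kolmogorov–Zakharov exponent $4/3$. As they noted, that solution is not self-consistent: its flux has the wrong sign [6]. Dyachenko *et al.* [6] proposed instead a thermal spectrum with a flux correction, and such "warm" cascades were later worked out in differential models [7]. Simulations found nearly thermal, logarithmically distorted spectra and nonlocal transfer, but did not support the proposed correction [8]. The universality of warm cascades has itself been questioned [9]. For the *direct* 2D cascade, logarithmic spectra have been derived asymptotically from the collision integral [10,11], but to our knowledge the inverse cascade has had no such derivation.

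In this Letter we show that the warm inverse cascade has the spectrum

$$
n_k\simeq\frac{T}{k^2}-\frac{m\,Q}{2\hbar\,\tilde g^{2}\rho_k^{2}} . \tag{1}
$$

Here $n_k$ is the mode occupation, $m$ the atom mass, $\tilde g$ the dimensionless interaction strength, and $T$ the temperature in units of $\hbar^2/(2mk_{\rm B})$. The particle flux per unit area towards low $k$ is $Q$, and $\rho_k$ is the density of atoms with wavenumbers below $k$. We build on Malkin's insight, from the direct cascade, that the accumulated low-$k$ population controls the collisions [10]. Our results are theorems about the isotropic kinetic equation, proved in the Supplemental Material. We report no experiments or simulations.

We write $\omega=k^2$. The kinetic equation [6,11] is $\partial_t n=[\hbar\tilde g^2/(4\pi^2m)]\,I[n]$, plus drive and loss, where

$$
I[n](\omega)=\iint W\,\big[n_1n_2(n+n_3)-n\,n_3(n_1+n_2)\big]\,\mathrm d\omega_1\mathrm d\omega_2 \tag{2}
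$$

and $\omega_3=\omega_1+\omega_2-\omega>0$. If the four frequencies are ordered as $a<b<c<d$, so that $a+d=b+c$, the usual elliptic-integral kernel is

$$
W=(bc)^{-1/2}\,{}_2F_1\!\left(\tfrac12,\tfrac12;1;\tfrac{ad}{bc}\right).
$$

We also define $N(\omega)=\int_0^\omega n=4\pi\rho_k$.

By an *inverse cascade* on $(\omega_-,\omega_+)$, with $\Lambda=\omega_+/\omega_-\ge2$, we mean a bounded positive spectrum that is continuous and satisfies $I[n]=0$ on this interval, with

$$
q=\int_0^{\omega_-} I\,\mathrm d\omega>0,\qquad e=\int_0^{\omega_-}\omega I\,\mathrm d\omega,\qquad |e|\le q\,\omega_- .
$$

The last condition is automatic if the modes below $\omega_-$ are only damped. The drive and loss above $\omega_+$ are arbitrary. The physical flux is $Q=\hbar\tilde g^2q/(16\pi^3m)$.

No spectrum with concave $1/n$ is an inverse cascade. This is the known obstruction to all power laws $k^{-\gamma}$ with $0<\gamma<2$. We therefore consider *warm* cascades, for which there are constants $T_0>0$ and $A\ge1$ with

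$$
\omega n\le AT_0\ \text{ for all }\omega,\qquad \omega n\ge T_0/A\ \text{ on }(\omega_-,\omega_+). \tag{3}
$$

The constant $A$ may be large, so the state is not assumed to be a small perturbation of equilibrium.

**Theorem 1.** *Given $A\ge1$, $\varepsilon>0$ and $0<\eta<1/2$, there is a constant $K$, depending on nothing else, with the following property. Every warm inverse cascade has $q\le K\,T_0^2N(\omega_+)/\omega_+$, and there is a constant $T$ such that, for $2\omega_-\le\omega<\omega_+$,*

$$
\left|\,n-\frac T\omega+\frac{q}{2\pi N(\omega)^2}\right|
\le\frac{\varepsilon q}{N(\omega)^2}+\frac{KT_0}{\omega}\left[\Big(\frac{\omega_-}{\omega}\Big)^{\eta}+\Big(\frac{\omega}{\omega_+}\Big)^{1+\eta}\right]. \tag{4}
$$

**Theorem 2.** *There is a $c_0>0$ such that, for all large $\Lambda$ and all $0<q\le c_0/(\Lambda\ln\Lambda)$, a warm inverse cascade with flux $q$ exists on $(1,\Lambda)$. It has $T_0=1$, $A=2$, $e=0$, and $N(\Lambda)$ of order $\ln\Lambda$.*

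The states in Theorem 2 solve the nonlinear equation exactly. They connect two thermal reservoirs, one on each side of the inertial range, and attain the flux bound of Theorem 1 up to a factor of order $\ln^2\Lambda$.

Suppose that $q\omega_+/T_0^3$ and $N(\omega_+)/T_0$ lie between fixed powers of $\ln\Lambda$, as they do for these states at the largest allowed $q$. Then, as $\Lambda\to\infty$, the flux term in Eq. (4) dominates both end corrections throughout the window

$$
\omega/\omega_-=\Lambda^{\zeta},\qquad 2/3<\zeta<1 . \tag{5}
$$

Since $\varepsilon$ is arbitrary, this gives Eq. (1), including its coefficient. Writing $N\simeq T\ln(\omega/\mu)$, we can also express it as

$$
\frac1n\simeq\frac\omega T+\frac{q\,\omega^2}{2\pi\,T^4\ln^2(\omega/\mu)} .
$$

The flux correction is thus smaller, by a squared logarithm, than the $q\omega^2/T^4$ expected from local interactions.

The law has a simple interpretation. Two kinds of collision dominate at frequency $\omega$. In the first, one partner belongs to the large population $N$ at much lower frequencies. These collisions act as three-wave processes, and they respond to a uniform depletion $\delta$ of the thermal spectrum with $I=-2\pi N\delta\,T/\omega$. In the second, all three partners have much higher frequencies. These collisions feed all lower modes at the same rate per particle, which must be $q/N$, so they give $I=(q/N)\,T/\omega$. The two cancel when $\delta=q/(2\pi N^2)$.

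The proof also quantifies this nonlocality. In the window (5), for any fixed $B$, collisions with two or more waves below $B\omega$ carry only a fraction $O(T/N)$ of the flux through $\omega$, and this fraction vanishes as $\Lambda\to\infty$.

We now turn to the experiment [5]. Its fitting range, $1.0$–$2.1\,\mu{\rm m}^{-1}$, is short and lies close to the inverse healing length $k_\xi=0.8\,\mu{\rm m}^{-1}$, so it is outside our asymptotic regime. However, Eq. (1) shows that an inverse flux makes a warm spectrum *steeper* than $k^{-2}$, which suggests that the smaller measured exponent reflects the ends of the range. Indeed, between the endpoints of that range, the flux-free spectrum $1/(k^2+k_\xi^2)$ has mean exponent $1.52$. The classical Bogoliubov equilibrium, $(k^2+2k_\xi^2)/[k^2(k^2+4k_\xi^2)]$, has mean exponent $1.67$. Both agree with $1.55(15)$. This does not challenge the observed transport to low $k$, but it shows that the exponent alone cannot identify it.

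In conclusion, the warm inverse cascade in 2D is universal once it is expressed through the flux, the temperature and the cumulative density. Over a longer inertial range, $k^2n_k$ plotted against $k^2/\rho_k^2$ should approach a straight line of slope $-mQ/(2\hbar\tilde g^2)$, which would measure the flux from a single momentum distribution. We have not excluded steady states that violate Eq. (3), nor resolved the flux correction below the window (5). Stability, anisotropic driving and the strongly interacting range $k\lesssim k_\xi$ also remain open.

## SUPPLEMENTAL MATERIAL

### Collision integral

Subscripts denote arguments. Constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $A,\eta,\varepsilon$ and on fixed cutoffs and test functions. Put $u=1/n$, $\Delta\varphi=\varphi_a+\varphi_d-\varphi_b-\varphi_c$, and

$$
J=n_an_bn_cn_d\,\Delta u=n_a(n_bn_c-n_bn_d-n_cn_d)+n_bn_cn_d .
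$$

Sorting the frequencies in Eq. (2) gives

$$
I(\omega)=2\Big(\int_{a=\omega}+\int_{d=\omega}-\int_{b=\omega}-\int_{c=\omega}\Big)WJ, \tag{S1}
$$

$$
\int I\varphi\,\mathrm d\omega=2\int_{a<b<c}WJ\,\Delta\varphi . \tag{S2}
$$

For $\varphi(x)=(\omega-x)_+$, with $\omega$ in the inertial range, the left side of (S2) is $q\omega-e>0$, while $\Delta\varphi\ge0$. This is impossible if $u$ is concave, as claimed in the main text.

Since $1-ad/bc=(1-a/b)(1-a/c)$, the kernel $W(a;b,c)$ is symmetric in $b,c$. For $b,c\ge2a$, the product $\sqrt{bc}\,W$ is a smooth function of $(a/b,a/c)$. For $b\le c$, set $\ell=1-\ln(1-a/b)$. The logarithmic singularity of ${}_2F_1$ gives

$$
1\le\sqrt{bc}\,W\lesssim\ell,\qquad |\partial_cW|\lesssim\ell\, b^{-1/2}c^{-3/2}\quad(c\ge2a).
$$

We also use $\ell\,(b-a)\lesssim b$ and, when $\omega n\le A$, the bound $\int_0^{\min(b,B)}\ell\, n_a\,\mathrm da\lesssim N(B)+1$. For smooth $\varphi$ supported in $[0,B]$, $\Delta\varphi$ vanishes when $a>B$, and

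$$
|\Delta\varphi|\lesssim\min(b-a,1)\min(c-a,1).
$$

The rescaling $n(\omega)\to\lambda n(\lambda\omega)/T$ preserves steadiness. It maps $q\to\lambda q/T^3$, $e\to e/T^3$ and $N(\omega)\to N(\lambda\omega)/T$.

To bound the flux, scale to $T_0=\omega_+=1$ and take $\varphi=1$ on $[0,1/2]$ and $\varphi=0$ beyond $1$. Since $|J|\lesssim n_a/(bc)+1/(bcd)$, Eq. (S2) gives $q\lesssim N(1)+1\lesssim N(1)$. This is the first claim of Theorem 1.

### Separation of scales

Fix $B\ge2$ and let $r(\omega)=\omega^{-\eta}+\omega^{1+\eta}$. In this section $n$ is any bounded spectrum with

$$
0<\omega n\le A,\qquad N:=N(1)\ge1,\qquad |\vartheta|\le\sigma r,\quad\text{where }\vartheta=\omega n-1 .
$$

Write $\delta n=\vartheta/\omega$ and

$$
\nu(x,y)=n_xn_y-\frac1{xy}=\frac{\vartheta_x+\vartheta_y+\vartheta_x\vartheta_y}{xy},
\qquad |\nu|\lesssim\sigma\,\frac{r_x+r_y}{xy}.
$$

Then $J=n_aH+J'$ exactly, with

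$$
H=\nu(b,c)-\nu(b,d)-\nu(c,d),\qquad
J'=\frac{(1+\vartheta_b)(1+\vartheta_c)(1+\vartheta_d)-(1+\vartheta_a)}{bcd}.
$$

Here $|J'|\lesssim\sigma(r_a+r_d)/(bcd)$.

**Lemma 1.** *There is a number $\Gamma$, depending on $n$ and $B$, such that the following hold.*

*(i) $I(1)=\mathcal M+\Gamma n(1)+O(\sigma N)$, where*

$$
\mathcal M=2\int_{d=1}Wn_an_b(\delta n_c-\delta n_1)+2\int_{c=1}Wn_an_b(\delta n_d-\delta n_1).
$$

*(ii) For smooth $\varphi$ supported in $[0,B]$,*

$$
\int I\varphi=\Gamma\!\int n\varphi+\int_0^Bn_aG(a)\,\mathrm da+O(\sigma)\Big(1+\int n|\varphi|\Big).
$$

*Here $G(a)=2\iint\nu V_a\,\mathrm dx\,\mathrm dy$, with a kernel $V_a$ independent of $n$. Moreover $|G(a)|\lesssim\sigma$, and $|G(a)-G(0)|/\sigma\to0$ as $a\to0$, uniformly in $n$.*

*Proof.* Let $\Psi(b,c)$ be symmetric. In each of the three terms of $H$, take the arguments of $\nu$ as integration variables. This gives

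$$
\iint_{a<b<c}\Psi H=\iint_{a<x<y}\nu(x,y)\,\big[\Psi(x,y)-\Psi(x,y-x+a)\big]. \tag{S3}
$$

*Distant partners.* For $a\le B$ define $\Gamma(a)=2\iint_{2B<b<c}WH$, and set $\Gamma=\Gamma(0)$. By (S3), with $z=y-x$, $\Gamma(a)$ is twice the integral over $2B<x<y$ of $\nu U_a$, where

$$
U_a=W(a;x,y)-\mathbf 1_{z+a>2B}\,W(a;x,z+a).
$$

We claim that $|U_a-U_0|\lesssim x^{-1/2}(1+z)^{-3/2}$. For $z\le2B$, this follows from $W\lesssim x^{-1/2}$.

For $z>2B$, differentiate $U_a$ in $a$. The derivative through the last argument is $O(x^{-1/2}z^{-3/2})$. If $z\le x$, each of the two terms $\partial_aW$ obeys the same bound. If $z>x$, their difference is at most $x\sup|\partial_a\partial_cW|\lesssim x\cdot x^{-3/2}z^{-3/2}$. This proves the claim.

In this region $|\nu|\lesssim\sigma y^\eta/x$. Since $\eta<1/2$, integration gives

$$
\Gamma(a)=\Gamma+O(\sigma). \tag{S4}
$$

*Part (ii).* By the bounds above, $J'$ contributes $O(\sigma)$ to (S2). For $b>2B$ we have $\Delta\varphi=\varphi_a$, so $n_aH$ contributes $\int n_a\varphi_a\Gamma(a)\,\mathrm da$, to which (S4) applies.

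The remainder is $\int n_aG(a)\,\mathrm da$, where $V_a$ is the bracket in (S3) for $\Psi=W\Delta\varphi\,\mathbf 1_{\min(b,c)<2B}$. There are three regions.

- For $y\le6B$, $|V_a|\lesssim(xy)^{1/2}$.
- For $y>6B$ and $x<2B$, both terms have $\Delta\varphi=\varphi_a-\varphi_x$. The bound on $\partial_cW$ gives $|V_a|\lesssim x^{3/2}y^{-3/2}$.
- For $y>6B$ and $x\ge2B$, $|V_a|\lesssim x^{-1/2}\,\mathbf 1_{y-x<2B}$.

These bounds are independent of $a$ and integrable against $(r_x+r_y)/(xy)$. Since $V_a\to V_0$ almost everywhere, dominated convergence proves (ii).

*Part (i).* In (S1), consider first $c=1$ or $d=1$, so that $c,d\in[1/2,2]$. There

$$
H=n_b(\delta n_c-\delta n_d)+O(\sigma b^{-\eta}),\qquad J'=O(\sigma a^{-\eta}/b).
$$

The first term of $H$ gives $\mathcal M$, and the errors integrate to $O(\sigma N)$.

Next, for $a\le1\le b\le2B$ we have

$$
\Big|\int_b^\infty WH\,\mathrm dc\Big|\lesssim\sigma\ell .
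$$

The term $\nu(c,d)=O(\sigma c^{\eta-1})$ is directly integrable. In the term $\nu(b,d)$, shift $c$ by $b-a$ and combine it with $\nu(b,c)$. For large $c$, this leaves a kernel difference $O(\ell c^{-3/2})$ multiplying $\nu=O(\sigma c^\eta)$, which is integrable.

It follows that the term $b=1$ in (S1) is $O(\sigma N)$, and that the term $a=1$ is $n(1)\Gamma(1)+O(\sigma)$. In both, $J'$ contributes $O(\sigma)$. Equation (S4) completes the proof. ∎

### Three-wave limit

Call $\chi(\omega)$ *admissible* if it is smooth, constant near $0$, and zero at large $\omega$. For $\varphi=\omega\chi$,

$$
G(0)=\iint_{b,c>0}(bc)^{-1/2}\big[n_bn_c-n_d(n_b+n_c)\big]\Delta\varphi\,\mathrm db\,\mathrm dc , \tag{S5}
$$

where now $d=b+c$ and $\Delta\varphi=\varphi_d-\varphi_b-\varphi_c$. Its linearization at $n=(1+v)/\omega$ is $G_v[\chi]=2\iint V_0\,(v_x+v_y)/(xy)$.

**Lemma 2.** *Suppose that $|v|\lesssim r$ and that $G_v[\chi]+\hat q\int\chi\,\mathrm d\omega=0$ for all admissible $\chi$. Then $v+\hat q\omega/(2\pi)$ is constant.*

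*Proof.* For compactly supported $v$, Eq. (S5) gives

$$
G_v=-\iint(bc)^{-3/2}d^{-1}\Delta(\omega v)\,\Delta(\omega\chi).
$$

Collecting the coefficient of $v$, with $X=\ln\omega$, we obtain

$$
G_v=\iint v(X)\,M(X-X')\,[\chi(X')-\chi(X)]\,\mathrm dX'\mathrm dX .
$$

With $t=e^{-|y|}$, the kernel is

$$
M(y)=2t^{1/2}\big[(1-t)^{-3/2}-(1+t)^{-1}\big]=\sum_{j\ge1}\kappa_je^{-\lambda_j|y|},
$$

where $\lambda_j=j+\tfrac12$ and $\kappa_j=2[(3/2)_j/j!-(-1)^j]>0$.

Let $M_2=\sum_j\kappa_j\lambda_j^{-2}e^{-\lambda_j|y|}$. Then $G_v=\int v\,(M_2*\chi)''\,\mathrm dX$, and this extends to $|v|\lesssim r$ by dominated convergence. For $|\mathrm{Re}\,z|<3/2$, the transform of $M_2$ is

$$
D(z)=\int M_2\,e^{zy}\,\mathrm dy=\sum_j\frac{2\kappa_j}{\lambda_j(\lambda_j^2-z^2)} .
$$

In particular, $D(1)=\int M(y)(\cosh y-1)\,\mathrm dy$, so

$$
D(1)=2\int_0^1t^{-3/2}\Big[(1-t)^{1/2}-\Big(1+t-\frac{4t}{1+t}\Big)\Big]\mathrm dt=2(-\pi+2\pi)=2\pi .
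$$

We evaluated the two pieces as finite parts. The first is the beta function $\mathrm B(-\tfrac12,\tfrac32)=-\pi$, and the subtracted one is $-2+2-2\pi$.

Hence $v=-\hat q\omega/(2\pi)$ is a solution, and $\tilde v=v+\hat q\omega/(2\pi)$ solves the homogeneous equation. Since $\mathrm d\chi/\mathrm dX$ is an arbitrary test function, $M_2*\tilde v$ is constant. After subtracting a constant from $\tilde v$, we may assume that $M_2*\tilde v=0$.

Fix $1+\eta<\xi<3/2$. Every term of $D$ has positive real part on the strip $|\mathrm{Re}\,z|\le\xi$, and the first term gives $|D|\gtrsim(1+|z|^2)^{-1}$ there. By Laplace inversion, any test function $\psi$ is therefore $M_2*h$ for some $h$ with $|h|\lesssim e^{-\xi|X|}$. Then $\int\tilde v\psi=\int(M_2*\tilde v)\,h=0$, so $\tilde v=0$. ∎

**Lemma 3.** *Suppose that $\omega n$ is bounded above and below by positive constants on $(0,\infty)$, and that (S5) vanishes for all $\varphi\in C_c^\infty(0,\infty)$. Then $\omega n$ is constant almost everywhere.*

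*Proof.* We first establish enough regularity to use the entropy. Restrict to $b<c$, and write the bracket in (S5) as $n_b(n_c-n_d)-n_cn_d$. Let $\varphi$ be supported in a fixed compact interval, and fix a small $b_0$. The term $\varphi_b$, the term $n_cn_d$ and the region $b>b_0$ each contribute $O(\|\varphi\|_2)$.

Take $\varphi=\sqrt\omega\,\chi\psi$, with $\chi\in C_c^\infty(0,\infty)$. Moving $\chi$ or $\sqrt\omega$ across a difference produces an error with a factor $b$, which is integrable against $b^{-1/2}n_b$. Thus $Y=\chi n$ satisfies

$$
\Big|\int_0^{b_0}\!\mathrm db\;b^{-1/2}n_b\int(Y_{c+b}-Y_c)(\psi_{c+b}-\psi_c)\,\mathrm dc\Big|\lesssim\|\psi\|_2 .
$$

The Fourier multiplier of this form is comparable to $|p|^{1/2}$ at large Fourier variable $p$. Hence $n$ and $u$ belong to $H^{1/2}_{\rm loc}$, and by mollification $\varphi=\chi^2u$ is an allowed test function.

Equation (S5) now reads $\iint w\,\Delta u\,\Delta(\chi^2u)=0$, where $w=(bc)^{-1/2}n_bn_cn_d$. With $\delta_b=\chi_d-\chi_b$ and $\delta_c=\chi_d-\chi_c$,

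$$
\Delta(\chi^2u)=\chi_d^2\Delta u+2\chi_d(u_b\delta_b+u_c\delta_c)-u_b\delta_b^2-u_c\delta_c^2 .
$$

Using Cauchy–Schwarz and $|\Delta u|\lesssim d$, and then substituting $b=td$, we find

$$
\iint w\chi_d^2(\Delta u)^2\lesssim\iint\frac{b\,\delta_b^2}{(bc)^{3/2}}
\le\int\Big(\frac{\mathrm d\chi}{\mathrm dX}\Big)^2\mathrm dX\int_0^1\frac{\ln^2t\;\mathrm dt}{t^{1/2}(1-t)^{3/2}} .
$$

Let $\chi$ tend to $1$ by dilation in $X$. The right side tends to zero, so $u_{b+c}=u_b+u_c$ almost everywhere, and $u$ is linear. ∎

### Universality of the spectrum

We prove Eq. (4) by the rescaling and compactness method familiar from elliptic regularity theory. Scale to $T_0=\omega_-=1$, and put

$$
g(\omega)=\frac{q\,\omega}{2\pi\,[N(\omega)+4A]^2}.
$$

Then $\mathrm d\ln g/\mathrm d\ln\omega\in[\tfrac12,1]$, and the flux bound gives $g(\Lambda)\lesssim1$. Define

$$
R=R_-+R_+,\qquad R_-=K\omega^{-\eta},\qquad R_+=\varepsilon g+K(\omega/\Lambda)^{1+\eta}.
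$$

Let $\omega_m\le\Lambda$ be the point where $R_-=R_+$. Choose $T$ so that $f=\omega n-T+g$ has zero mean on $[\omega_m,2\omega_m]$. We claim that $|f|\le R$ everywhere if $K$ is large enough.

This implies Eq. (4), after renaming $\varepsilon$ and $K$. Indeed, $N(\omega)\ge A^{-1}\ln\omega$ in the inertial range. Replacing $N+4A$ by $N$ therefore costs at most $\varepsilon q\omega/N^2$, except for bounded $\omega\ge2$, where the flux bound lets us absorb the difference in $K$.

Suppose that the claim fails along a sequence of cascades with $K\to\infty$. We pass to subsequences freely.

*Rescaling.* Since $|f|\lesssim1+\omega/\Lambda$, the ratio $|f|/R$ attains its maximum at a point $\omega_*$ with $R(\omega_*)\lesssim1$. Hence $\omega_*\to\infty$ and $\omega_*/\Lambda\to0$. The same holds for $\omega_m$, because $R(\omega_m)\le2R(\omega_*)$. In particular, $T$ stays bounded above and below.

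Rescale so that $\omega_*=T=1$, and put $\sigma=|f(1)|\ge R(1)$. The inertial range now expands to fill $(0,\infty)$, and $N=N(1)\to\infty$. We have

$$
|f|\le\sigma R/R(1)\le\sigma r,\qquad g\le\sigma r/\varepsilon,\qquad q\lesssim\sigma N^2 .
$$

Thus Lemma 1 applies to $\vartheta=f-g$, with a constant multiple of $\sigma$.

Let $q/(\sigma N^2)\to\hat q$, so that $g/\sigma\to\hat q\omega/(2\pi)$ locally uniformly. Let $f_\infty$ be the local weak-* limit of $f/\sigma$.

*Fluxes.* Since $\int_h^Bn\lesssim\ln(B/h)$, the measure $n_a\,\mathrm da/N$ on $[0,B]$ concentrates at $a=0$. Apply Lemma 1(ii) to an admissible $\varphi$ with $\varphi(0)=1$. The left side is $q$, and so

$$
\Gamma=q/N+O(\sigma)=O(\sigma N). \tag{S6}
$$

Next apply it to $\varphi=\omega\chi$. The left side is $\chi(0)e$, which is $o(\sigma N)$. To see this, note that in the original units $|e|\le q\lesssim[N(\omega_*)+\ln\Lambda]/\Lambda$, while $\sigma\gtrsim\Lambda^{-\eta}$. Dividing by $\sigma N$ and using (S6) gives

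$$
\frac{G(0)}\sigma+\frac q{\sigma N^2}\int\omega n\,\chi\,\mathrm d\omega\longrightarrow0 . \tag{S7}
$$

*The limit is constant.* If $\sigma\to0$, the quadratic part of $\nu/\sigma$ vanishes by dominated convergence. Then (S7) is the hypothesis of Lemma 2 for $v=f_\infty-\hat q\omega/(2\pi)$, so $f_\infty$ is constant.

If instead $\sigma$ has a positive limit, then $\hat q=0$, because $g(1)\lesssim(\omega_*/\Lambda)^{1/2}\to0$. The products $\vartheta_x\vartheta_y$ converge weak-* as functions of two variables, so the weak limit of $n$ satisfies Lemma 3. Again $f_\infty$ is constant.

*The constant is zero.* If the rescaled $\omega_m$ has a finite positive limit, this follows from the choice of $T$. If $\omega_m\to0$, then $R_+$ dominates $R$, and $|f_\infty|\le\omega^{1/2}$ for $\omega<1$. If $\omega_m\to\infty$, then $R_-$ dominates, and $|f_\infty|\le\omega^{-\eta}$. In every case $f_\infty=0$.

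*Contradiction.* Write $f(1)=\pm\sigma$ and $Z=\sigma R/R(1)\mp f$. Then $Z\ge0$ and $Z(1)=0$. On $[1/2,2]$, the function $\delta n\pm Z/\omega$ has Lipschitz constant $O(\sigma)$, so it contributes $O(\sigma N)$ to $\mathcal M$.

The contributions of $Z$ to $\mathcal M$ all have the same sign. Since $I(1)=0$, Lemma 1(i) and (S6) give

$$
\int_{c=1}Wn_an_b\,Z_d\lesssim\sigma N .
$$

Put $d=1+p$, fix a small $h$, and keep only the region $h<p<1/2$, $a<p$. For late members of the sequence, $Wn_b\gtrsim p^{-3/2}$ there, and $\int_0^pn_a\,\mathrm da\ge N/2$. Therefore

$$
\int_h^{1/2}p^{-3/2}\,Z(1+p)\,\mathrm dp\lesssim\sigma ,
$$

with a constant independent of $h$. But $R/R(1)\ge1/2$ on this interval, and $f/\sigma$ tends weakly to zero. We obtain $\int_h^{1/2}p^{-3/2}\mathrm dp\lesssim1$ for all $h$, which is false. This proves Theorem 1. ∎

For the nonlocality statement, rescale a frequency in the window (5) to $1$, and measure the flux through it with a smooth cutoff $\varphi$ in (S2). There $R\lesssim g$, so the bound $|f|\le R$ lets us apply Lemma 1 with $\sigma\lesssim q/N^2$. Its proof shows that quartets with $b<2B$ contribute only $O(\sigma N)=O(q/N)$.

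### Existence of the cascade

Let $L=\ln\Lambda$ and $\mu=1/\Lambda$. We seek $1/n=\mu+\omega+\phi$, with $\phi=\omega\theta$, where

$$
\phi=0\ \text{ on }(0,1),\qquad \phi=\alpha+\beta\omega\ \text{ on }(\Lambda,\infty).
$$

Let $\mathcal V$ be the space of such functions with $\theta\in H^1(1,\Lambda)$. Jumps at $1$ and $\Lambda$ are allowed. Let $\mathcal S$ be the set of such functions with $\theta$ continuous on $[1,\Lambda]$ and $\sup_{(0,\infty)}|\theta|\le1/2$. Spectra built from $\mathcal S$ satisfy $2/3\le(\mu+\omega)n\le2$, and hence Eq. (3) with $A=2$.

Freeze one such $n$, and set $\mathcal E(\phi,\psi)=2\int Wn_an_bn_cn_d\,\Delta\phi\,\Delta\psi$. For $\epsilon>0$, consider the linear problem

$$
\mathcal E(\phi,\psi)+\epsilon\int_1^\Lambda\theta'\theta_\psi'\,\mathrm d\omega=-q\,\alpha_\psi\qquad\text{for all }\psi\in\mathcal V, \tag{S8}
$$

where $\theta_\psi$ and $\alpha_\psi$ are the corresponding data of $\psi$.

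*Mean-square bound.* Put $\kappa=1/L$ and $\|\phi\|^2=\int_0^\infty\phi(s)^2s^{-3-2\kappa}\,\mathrm ds$. Take $b=ts$ and $c=(1-t)s$, with $1/3<t<1/2$ and $a<\kappa/12$. Then

$$
\Delta\phi=\phi(s-a)-\phi(ts)-\phi((1-t)s).
$$

The first term has norm at least $(1-2a)\|\phi\|$. The other two together have norm at most

$$
[t^{1+\kappa}+(1-t)^{1+\kappa}]\,\|\phi\|\le(1-\kappa/3)\|\phi\|.
$$

Thus $\|\Delta\phi\|\ge\kappa\|\phi\|/6$.

For $s\ge1$ we have $Wn_bn_cn_d\,\mathrm db\,\mathrm dc\gtrsim s^{-3}\mathrm ds\,\mathrm dt$. Also $\int_0^{\kappa/12}n_a\,\mathrm da\gtrsim L$. Hence

$$
\mathcal E(\phi,\phi)\gtrsim\|\phi\|^2/L .
$$

The interval $[\Lambda,2\Lambda]$ gives $|\alpha|/\Lambda+|\beta|\lesssim\|\phi\|$. By the Lax–Milgram theorem, (S8) has a unique solution. Taking $\psi=\phi$ shows that $\|\phi\|\lesssim q\Lambda L$, and that $\epsilon\int\theta'^2$ is bounded uniformly in $\epsilon$.

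*Uniform bound.* We claim that $\Theta=\sup|\theta|\lesssim\|\phi\|$. This is immediate if the supremum comes from $\omega>\Lambda$. Otherwise, by symmetry in the sign, suppose that $\theta(\omega)=\Theta$ at some $\omega\in[1,\Lambda]$.

Let $\mathcal L\phi$ denote (S1) with $J$ replaced by $n_an_bn_cn_d\Delta\phi$. It is continuous on $[1,\Lambda]$, because its integrals are continuous under translations. Equation (S8) says that $\omega\mathcal L\phi=\epsilon\theta''$, with $\theta'=0$ at both ends. Therefore $\mathcal L\phi(\omega)\le0$ at the maximum.

Since $|\Delta\phi|\le4\Theta d$, the terms $a=\omega$ and $b=\omega$ are $O(\Theta L\omega^{-2})$. In the other two terms,

$$
\Delta\phi=c(\Theta-\theta_c)+O(\Theta b)\quad(d=\omega),\qquad
-\Delta\phi=d(\Theta-\theta_d)+O(\Theta b)\quad(c=\omega).
$$

The leading parts are nonnegative, and the errors again integrate to $O(\Theta L\omega^{-2})$.

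Keep only $c=\omega$ and $d=\omega+p$, with $h\omega<p<2h\omega$ and $a<p$. For fixed small $h$ and large $\Lambda$, this region contributes at least a constant times $h^{-1/2}L\omega^{-2}\langle\Theta-\theta\rangle$, where the brackets denote the average over $p$. So $\langle\Theta-\theta\rangle\lesssim h^{1/2}\Theta$. Fixing $h$ small gives $\Theta\le2\langle\theta\rangle\lesssim\|\phi\|$, as claimed.

*Fixed point.* For $q\le c_0/(\Lambda L)$, the solution of (S8) therefore lies in $\mathcal S$. The resulting map of $\mathcal S$ into itself is continuous, and it is compact because $H^1$ embeds compactly in the continuous functions. Schauder's theorem gives a fixed point $n_\epsilon$.

Let $\varphi$ be smooth, affine on $[0,1]$ and zero beyond $\Lambda$. Taking $\psi=\varphi(0)+\varphi'(0)\omega-\varphi$ in (S8) gives

$$
\int I[n_\epsilon]\,\varphi\,\mathrm d\omega=q\,\varphi(0)+O(\sqrt\epsilon),
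$$

where the error may depend on $\Lambda$ and $\varphi$.

Let $\epsilon\to0$ along a weak-* convergent subsequence. Each term of (S2) is a product of three occupations, integrated over their three independent frequencies against a fixed kernel. The bounds on $n_\epsilon$ provide an integrable majorant, so each term converges. The limit $n$ has the same bounds and satisfies $\int I[n]\varphi=q\varphi(0)$. Thus $I=0$ almost everywhere on $(1,\Lambda)$, the particle flux is $q$, and $e=0$.

Finally, write $I=I_1-nI_2$, where $I_1=\iint Wn_1n_2n_3>0$. Both $I_1$ and $I_2$ are continuous. Since $I=0$ and $n$ is bounded, $I_2>0$ on $(1,\Lambda)$. Hence $n$ agrees almost everywhere there with the continuous function $I_1/I_2$, which solves $I=0$ at every point. This proves Theorem 2. ∎

---

[1] V. E. Zakharov, V. S. L'vov, and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

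[2] S. Nazarenko, *Wave Turbulence* (Springer, 2011).

[3] Y. Zhu, B. Semisalov, G. Krstulovic, and S. Nazarenko, Phys. Rev. Lett. **130**, 133001 (2023).

[4] C. Collot, H. Dietert, and P. Germain, arXiv:2208.00947.

[5] A. Karailiev, M. Gazo, M. Gałka, C. Eigen, T. Satoor, and Z. Hadzibabic, Phys. Rev. Lett. **133**, 243402 (2024).

[6] S. Dyachenko, A. C. Newell, A. Pushkarev, and V. E. Zakharov, Physica D **57**, 96 (1992).

[7] J. Skipp, V. L'vov, and S. Nazarenko, Phys. Rev. A **102**, 043318 (2020).

[8] G. Falkovich and N. Vladimirova, Phys. Rev. E **91**, 041201 (2015).

[9] B. Y. Israeli and G. Falkovich, arXiv:2609.19432.

[10] V. M. Malkin, Phys. Rev. Lett. **76**, 4524 (1996).

[11] Y. Zhu, J. Laurie, G. Krstulovic, and S. Nazarenko, arXiv:2611.33944.
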